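\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Sorts}{\mathcal{S}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\mathrm{rk}}

\title{Convergent String Diagram Rewriting:\\ A Dichotomy for Relational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modulo Frobenius structure, string diagrams are hypergraphs, and they can be rewritten by double pushouts. It is known how to test a given finite terminating system for confluence. We ask which theories have a finite terminating and confluent system at all, when generators and auxiliary sorts may be chosen freely.

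We answer this for the theory of relations definable in any finite structure, and more generally in any structure with finitely many definable binary relations. Such a system exists exactly when the relations satisfy two laws, rectangularity and majority. For a finite structure this means having a Pixley polymorphism, so the question is decidable.

When the laws hold, we construct a system, using injective matching and symmetric generators, that normalises in linearly many steps under every strategy. When they fail, no finite system has unique normal forms, even if termination is not required. This second half holds for all structures. It rests on a theorem about the symmetries of normal forms in any hypergraph category with finitely many scalars. As applications, we classify the Boolean relational theories, and the qubit calculi that contain the basis states and finitely many one-qubit states.
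\end{abstract}

\section{Introduction}

Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi showed that string diagrams modulo Frobenius structure are hypergraphs with an interface, and that rewriting them is double-pushout rewriting with interfaces (DPOI)~\cite{I}. They went on to show that confluence of a finite terminating DPOI system is decidable~\cite{III}. The best outcome that these tools can certify is a \emph{convergent} system, one that is both terminating and confluent. Two diagrams are then equal in the theory precisely when they rewrite to isomorphic hypergraphs. The case studies of~\cite{I} stop short of this. They give terminating strategies, and the one for interacting bialgebras uses an infinite family of rules to reach a pseudo-normal form.

When a system fails to converge, the fault may lie with the rules or with the generators, and both can be changed. The underlying question concerns the theory itself.

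\begin{quote}
\it Which theories have a finite convergent system of string diagram rewriting rules?
\end{quote}

We study this question for \emph{relational theories}. Given a set $A$ with some basic relations, let $\Rel(\A)$ be the category of all relations that string diagrams can build from them. We call these relations \emph{definable}. Linear, affine and polyhedral relations arise in this way, as do the relations of any constraint satisfaction problem.

The answer is given by two laws. In both, the coordinates of a definable relation $R$ are divided into blocks, and each letter stands for a tuple:
\begin{align}
R(a,b)\wedge R(a',b)\wedge R(a',b') &\implies R(a,b'), \tag{Rect}\\
R(a',b,c)\wedge R(a,b',c)\wedge R(a,b,c') &\implies R(a,b,c). \tag{Maj}
\end{align}
Following usage in universal algebra, we call $\A$ \emph{arithmetical} if all its definable relations satisfy both laws, for all divisions into blocks.

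\begin{theorem}\label{thm:main}
Let $\A$ be a structure with finitely many definable binary relations. The following are equivalent.
\begin{enumerate}
\item $\Rel(\A)$ has a finite convergent presentation.
\item $\Rel(\A)$ has a finite convergent presentation in which the length of every derivation is linear in the size of its first diagram.
\item $\Rel(\A)$ has a bounded system of normal forms.
\item $\A$ is arithmetical.
\end{enumerate}
If $\A$ is finite, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item the basic relations are preserved by an operation $p\colon A^3\to A$ satisfying
\[p(x,y,y)=p(x,y,x)=p(y,y,x)=x.\]
\end{enumerate}
The implications from (1) to (3) and from (3) to (4) hold for every structure.
\end{theorem}

Condition (3) is much weaker than (1) on its face. It asks only that each relation have exactly one irreducible diagram. It does not ask for termination, and it allows infinitely many rules, provided that the arities of the generators and the degrees of the internal nodes of left-hand sides are bounded. So there is nothing in between: either a theory normalises in linearly many steps, or no such choice of generators and rules gives it unique normal forms.

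Our presentations may use auxiliary sorts. They may also use two familiar extensions of the formalism of~\cite{I}: rules that match only injectively, and generators with built-in symmetries. The negative half of the theorem covers systems with or without these extensions. The positive half uses both, and Example~\ref{ex:injective} shows that injective matching cannot be avoided.

The negative half rests on one observation. A finite system cannot tell whether a node of high degree belongs to the interface. It follows that a normal form can be dismantled from its interface inwards, using only nodes of low degree. Group theory then shows that such a diagram, if it has certain symmetries, must have many more. Two explicit formulas turn the extra symmetries into (Rect) and (Maj). For the positive half, the two laws make consistency of pairs of edges sufficient for consistency of a whole diagram, and rules with at most two edges on the left can enforce it.

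Section~\ref{sec:foundations} fixes the notions of diagram, rewriting and presentation. Section~\ref{sec:symmetry} proves the symmetry theorem, and Section~\ref{sec:necessity} derives the two laws from it. Section~\ref{sec:sufficiency} constructs the convergent systems. Section~\ref{sec:finite} treats finite structures and gives examples on both sides of the dichotomy. Section~\ref{sec:qubits} carries the classification over to qubit calculi.

\bigskip
\noindent\textbf{Related work.}
For monoids, the existence of a finite convergent presentation depends on the generators~\cite{KN}, and Squier found a homological obstruction that does not~\cite{Squier}. Guiraud and Malbos studied higher-dimensional versions of Squier's theory~\cite{GM}. Lafont gave rewriting systems for circuits in which wire crossings are explicit generators~\cite{Lafont}. His diagrams have ordered wires, so our obstruction does not apply to them.

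Work on DPOI has concentrated on the analysis of a given system~\cite{III,Matsui}. Convergence has been proved for restricted systems of ZX rules~\cite{Kissinger,BN}. Finite graph reduction systems have also been used to decide graph properties~\cite{ACPS}. We know of no earlier criterion for the existence of a convergent DPOI presentation in a comparable class of theories.

The correspondence between string diagrams and primitive positive formulas is developed in~\cite{BSS}. Classifying sets of relations by the operations that preserve them is the standard method in constraint satisfaction, where the model for a dichotomy is Schaefer's theorem~\cite{Schaefer}. The algebra that we use is classical. Arithmetical varieties go back to Pixley~\cite{Pixley63}, and Lemma~\ref{lem:classical}(a) is the argument of Baker and Pixley~\cite{BP}. Arithmetical algebras also appear at the bottom of the growth hierarchy of~\cite{BIMMVW}.

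Our normal forms resemble the sheaf representations of arithmetical algebras~\cite{Wolf}, and the rules that merge nodes resemble congruence closure~\cite{NO}. Section~\ref{sec:symmetry} borrows two ideas: that bounded valence restricts stabilisers, from Luks~\cite{Luks}, and the study of a symmetric object through the stabilisers of its parts, from work on symmetric circuits~\cite{AD}.

\section{Foundations}\label{sec:foundations}

A hypergraph category is a symmetric monoidal category whose objects carry compatible special commutative Frobenius algebras. Its morphisms $u\to v$ correspond to morphisms $0\to uv$ by bending wires, so we work with a single interface throughout. A \emph{scalar} is a morphism $0\to0$.

\subsection{Diagrams as hypergraphs}

\begin{definition}
A \emph{signature} $\Sigma$ has a set of sorts and a set of generators. Each generator has a finite set of \emph{ports}, a sort for each port, and a group of sort-preserving permutations of its ports, called its \emph{symmetries}.

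A \emph{hypergraph} over $\Sigma$ has a finite set of sorted nodes and a finite set of edges. An edge $e$ is labelled by a generator and has a sort-preserving \emph{attachment map} $\nu_e$ from ports to nodes. Attachment maps that differ by a symmetry are identified. Homomorphisms preserve sorts, labels and attachments.

A \emph{diagram} is a hypergraph with a finite list of nodes, its \emph{legs}, taken up to isomorphisms that respect the list. The list may have repetitions. Its list of sorts is the \emph{type} of the diagram.
\end{definition}

A node is \emph{exposed} if it carries a leg, and \emph{internal} otherwise. A diagram with no legs is \emph{closed}. The \emph{degree} of a node $v$ is the number of pairs $(e,\varphi)$ with $\nu_e(\varphi)=v$.

Diagrams compose by gluing legs, and so form a hypergraph category. When all symmetries are trivial, it is the free one on $\Sigma$~\cite[Section~4]{I}. A nontrivial symmetry absorbs an equation such as commutativity into the representation.

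\subsection{Rewriting with interfaces}

A \emph{rule} is a pair $\langle l,r\rangle$ of diagrams of the same type. A \emph{context} $C$ is a hypergraph with two lists of nodes, the first of that type. Gluing the legs of $l$ to the first list gives a diagram $C[l]$, whose legs are the second list. A rewriting step has the form $C[l]\Rightarrow C[r]$. This is DPOI rewriting.

The gluing gives a homomorphism $m$ from the hypergraph of $l$ to that of $d=C[l]$, called a \emph{match}. Matches are exactly the homomorphisms with the following properties.
\begin{itemize}
\item[(M1)] $m$ is injective on edges.
\item[(M2)] If $v$ is an internal node of $l$, then $m(v)$ is an internal node of $d$, has no other preimage, and has the same degree as $v$.
\end{itemize}
Indeed, every gluing has these properties. Conversely, given such an $m$, obtain $C$ from $d$ by removing the images of the edges and internal nodes of $l$.

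A rule may be declared \emph{injective}, as in~\cite{HMP}. It then applies only at injective matches. A diagram is \emph{irreducible} if no rule applies to it. Irreducibility is unaffected by permuting the legs.

\subsection{Presentations}

Let $\catC$ be a hypergraph category whose objects are the powers of one sort, called \emph{visible}. Let $\Sigma$ be a signature containing that sort, and possibly others. An \emph{interpretation} $\sem{-}$ is an identity-on-objects functor of hypergraph categories, from the diagrams whose legs are all visible to $\catC$.

\begin{definition}
Fix a signature, a set of rules and an interpretation.
\begin{enumerate}
\item They form a \emph{convergent presentation} of $\catC$ if rewriting is terminating and confluent on all diagrams, $\sem{-}$ is surjective on morphisms, and $\sem{d}=\sem{d'}$ exactly when $d$ and $d'$ have the same normal form.
\item They form a \emph{system of normal forms} for $\catC$ if every morphism of $\catC$ is the interpretation of exactly one irreducible diagram.
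\item They are \emph{finite} if there are finitely many sorts, generators and rules.
\item They are \emph{bounded} if, for some $\Delta$, every generator has at most $\Delta$ ports and every internal node of a left-hand side has degree at most $\Delta$.
\end{enumerate}
\end{definition}

A finite convergent presentation is clearly a bounded system of normal forms. Auxiliary sorts include the device of~\cite[Section~6]{I}, where a second Frobenius algebra is placed on a sort of its own.

\subsection{Relational theories}

A \emph{structure} $\A$ is a set $A$ with at least two elements, together with a family of finitary relations. A relation is \emph{definable} if it can be obtained from these and equality by conjunction and existential quantification. The category $\Rel(\A)$ has the definable subsets of $A^{m+n}$ as its morphisms $m\to n$. Composition is relational, and the Frobenius structure is given by equality. There are at most two scalars, true and false.

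We say that $\A$ has \emph{finite type} if it has finitely many definable binary relations. Every finite structure has finite type, and so does every $\omega$-categorical one.

\begin{example}\label{ex:injective}
Suppose that the empty relation is definable. Then every system of normal forms for $\Rel(\A)$ has an injective rule.

Suppose otherwise, and let $d$ be the irreducible diagram for the empty unary relation, with its leg at $v$. Form $d'$ by putting a second leg at $v$. Form $d''$ by putting a second leg at a new isolated node. A match in $d'$ is a match in $d$. A match in $d''$ becomes a match in $d$ when the new node is identified with $v$. So $d'$ and $d''$ are distinct irreducible diagrams for the empty binary relation, a contradiction.
\end{example}

\section{Symmetries of normal forms}\label{sec:symmetry}

In this section $\catC$ has finitely many scalars and a bounded system of normal forms, with bound $\Delta$. Every closed diagram denotes a scalar, so there are finitely many closed irreducible diagrams. Fix $D\ge\Delta$ such that all their nodes have degree at most $D$.

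\subsection{Dismantling an irreducible diagram}

Let $d$ be a diagram with hypergraph $G$, and let $F$ be a set of its edges. Write $G[F]$ for the hypergraph consisting of $F$ and the nodes on its edges. A node of $G[F]$ is \emph{open} if it is exposed in $d$ or lies on an edge outside $F$.

\begin{lemma}\label{lem:core}
If $d$ is irreducible and $G[F]$ has an open node, then some open node has degree at most $D$ in $G[F]$.
\end{lemma}

\begin{proof}
Suppose that all open nodes have degree greater than $D$. Regard $G[F]$ as a closed diagram. It has a node of degree greater than $D$, so some rule $\langle l,r\rangle$ applies to it, at a match $m$.

If $v$ is an internal node of $l$, then $m(v)$ has degree at most $\Delta$ in $G[F]$, so it is not open. Hence it is internal in $d$ and has the same degree there. So $m$, followed by the inclusion, is a match in $d$, and it is injective if $m$ is. This contradicts irreducibility.
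\end{proof}

We call the nodes and edges of $G$ its \emph{items}.

\begin{lemma}\label{lem:orientation}
If $d$ is irreducible, there is a directed graph on its items with the following properties.
\begin{enumerate}
\item[(a)] Every item has at most $D$ successors, and the successors of an edge are its nodes.
\item[(b)] It is preserved by every automorphism of $G$ that preserves the set of exposed nodes.
\item[(c)] If a node is reachable from an exposed node, then so is every edge on which it lies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0$ be the set of all edges. Given $F_t$, let $V_t$ be the set of open nodes of $G[F_t]$ whose degree in $G[F_t]$ is at most $D$. Draw an arrow from each $v\in V_t$ to each edge of $F_t$ on which it lies. Remove all these edges to obtain $F_{t+1}$. Also draw an arrow from every edge of $G$ to each of its nodes.

A node belongs to at most one $V_t$, so (a) holds. The construction makes no choices, so (b) holds.

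Each node of $V_t$ is exposed or lies on an edge removed earlier. By induction, every removed edge is reachable from an exposed node. Conversely, a reachable node is exposed or lies on a removed edge.

By Lemma~\ref{lem:core}, the process stops at a set $F_\infty$ for which $G[F_\infty]$ has no open node. So no reachable node lies on an edge of $F_\infty$, and (c) follows.
\end{proof}

\subsection{The exchange property}

Let $k\ge2$ and $n=2k+1$. Let $I_k$ be the disjoint union of $[n]=\{1,\dots,n\}$ and the collection of $k$-element subsets of $[n]$. We call its members \emph{points} and \emph{sets}.

A morphism is in \emph{block form} if its legs are divided into ordered blocks indexed by $I_k$, where all point blocks have one length and all set blocks have one length. The alternating group $\Alt([n])$ acts on the legs by permuting the blocks.

\begin{definition}
A hypergraph category has the \emph{exchange property at $k$} if every morphism in block form that is invariant under $\Alt([n])$ is also invariant under exchanging any two set blocks, with all other legs left in place.
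\end{definition}

\begin{theorem}\label{thm:exchange}
A hypergraph category with finitely many scalars and a bounded system of normal forms has the exchange property at every prime $k>\max(D,4)$.
\end{theorem}

\begin{proof}
Call a group element a \emph{$k$-element} if its order is a power of $k$. We use a standard fact about a surjective homomorphism of finite groups: every $k$-element lifts to a $k$-element, namely a suitable power of any lift.

\smallskip\noindent\emph{Stabilisers in the alternating group.}
For a point $i$, put $H_i=\Alt([n]\setminus\{i\})$. For a set $i=B$, put $H_i=\Alt(B)\times\Alt([n]\setminus B)$. Then $H_i$ fixes $i$. It is generated by $k$-cycles, because its factors are simple and contain such cycles.

If $i\ne j$, then $H_i$ and $H_j$ generate $\Alt([n])$. Recall that $\Alt(X)$ and $\Alt(Y)$ generate $\Alt(X\cup Y)$ whenever $X$ and $Y$ meet and have at least three elements each. This settles the case of two points, and that of a point and a set. For distinct sets $B$ and $B'$, apply it along the sequence $B$, $[n]\setminus B'$, $[n]\setminus B$. Consecutive terms meet, since $B\ne B'$ and $n>2k$.

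\smallskip\noindent\emph{Automorphisms of the normal form.}
Let $f$ be an invariant morphism in block form, and let $d$ be its irreducible diagram, with hypergraph $G$. Let $\Gamma$ be the group of pairs $(\alpha,g)$, where $g\in\Alt([n])$ and $\alpha$ is an automorphism of $G$ that sends the $t$-th leg of each block $i$ to the $t$-th leg of block $g(i)$.

Permuting the legs of $d$ by any $g\in\Alt([n])$ gives an irreducible diagram for $f$, which must be isomorphic to $d$. So the projection $\Gamma\to\Alt([n])$ is surjective. Let $K$ be its kernel.

Using Lemma~\ref{lem:orientation}, let $E_i$ be the set of items reachable from the legs of block $i$, including the nodes of those legs. Let $Q_i$ be the subgroup of $\Gamma$ generated by the $k$-elements $(\alpha,g)$ with $g(i)=i$.

A $k$-element that fixes an item permutes its fewer than $k$ successors, so it fixes each of them. Hence $Q_i$ fixes $E_i$ pointwise.

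\smallskip\noindent\emph{Shared items are fixed.}
Let $Q$ be the subgroup generated by all $k$-elements of $\Gamma$. We claim that $Q_i$ and $Q_j$ generate $Q$ whenever $i\ne j$.

Put $S=\langle Q_i,Q_j\rangle$. By lifting $k$-cycles, the image of $S$ contains $H_i$ and $H_j$. So $S$ maps onto $\Alt([n])$, and $\Gamma=SK$. The group $K$ normalises $Q_i$ and $Q_j$, so $S$ is normal in $\Gamma$.

Every $k$-element of $K$ lies in $Q_i$. Therefore $\Gamma/S\cong K/(K\cap S)$ has no element of order $k$. It follows that $S$ contains every $k$-element of $\Gamma$, which proves the claim.

Let $Z$ be the set of items that belong to at least two of the sets $E_i$. By the claim, $Q$ fixes $Z$ pointwise.

\smallskip\noindent\emph{The exchange.}
Let $i$ and $j$ be distinct sets. Since $Q$ maps onto $\Alt([n])$, it contains some $(\alpha,g)$ with $g(i)=j$. Then $\alpha$ maps $E_i$ onto $E_j$ and fixes $Z$ pointwise. So it maps $E_i\setminus Z$ onto the disjoint set $E_j\setminus Z$.

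Define a permutation $\tau$ of the items to be $\alpha$ on $E_i\setminus Z$, $\alpha^{-1}$ on $E_j\setminus Z$, and the identity elsewhere. It agrees with $\alpha$ on $E_i$ and with $\alpha^{-1}$ on $E_j$. It is the identity on every other $E_l$, and on the complement of $\bigcup_l E_l$.

By parts (a) and (c) of Lemma~\ref{lem:orientation}, each edge lies in one of these sets together with all its nodes. So $\tau$ is an automorphism of $G$. It exchanges the legs of blocks $i$ and $j$ and fixes all other legs. Hence $d$ is invariant under this exchange, and so is $f$.
\end{proof}

\section{From convergence to arithmeticity}\label{sec:necessity}

We now read the exchange property as a logical principle. No finiteness assumption on $\A$ is made in this section, and all variables may stand for tuples.

\begin{lemma}\label{lem:principle}
Suppose that $\Rel(\A)$ has the exchange property at $k$. Let $\Phi(y;x_1,\dots,x_k)$ be definable and invariant under permutations of the $x_i$. Then
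\[
\Phi(b;u,u,\dots,u)\wedge\Phi(c;v,u,\dots,u)\implies
\Phi(c;u,u,\dots,u)\wedge\Phi(b;v,u,\dots,u).
\]
\end{lemma}

\begin{proof}
Take a block $x_i$ for each point and a block $y_B$ for each set. The relation
\[\bigwedge_B\Phi\bigl(y_B;(x_i)_{i\in B}\bigr)\]
is definable and invariant under $\Alt([n])$. Put $x_1=v$, and $x_i=u$ for $i\ne1$. Put $y_B=c$ if $1\in B$, and $y_B=b$ otherwise. By hypothesis this tuple is in the relation. Exchanging a set that contains $1$ with one that does not gives the conclusion.
\end{proof}

\begin{theorem}\label{thm:laws}
If $\Rel(\A)$ has the exchange property at some $k$, then $\A$ is arithmetical.
\end{theorem}

\begin{proof}
For (Rect), assume $R(a,b)$, $R(a',b)$ and $R(a',b')$. Let $\Phi(y;x_1,\dots,x_k)$ be $\bigwedge_i R(x_i,y)$. Then $\Phi(b';a',\dots,a')$ and $\Phi(b;a,a',\dots,a')$ hold. Lemma~\ref{lem:principle} gives $\Phi(b';a,a',\dots,a')$, and hence $R(a,b')$.

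For (Maj), assume $R(a',b,c)$, $R(a,b',c)$ and $R(a,b,c')$. Define
\[
P(s,o,x,t)\;:=\;\exists y,y',z,z'.\;
R(s,y,z)\wedge R(o,y',z)\wedge R(x,y',z')\wedge R(t,y,z').
\]
As a guide, if $R$ is $x+y+z=0$ in an abelian group, then $P$ says that $t=s-o+x$. In general, our assumptions give
\[
P(a,a,a,a),\qquad P(a,a,a',a'),\qquad P(a',a,a,a').
\]
The respective witnesses $(y,y',z,z')$ are $(b',b',c,c)$, $(b,b,c',c)$ and $(b,b',c,c)$.

Let $\Phi(o,t;x_1,\dots,x_k)$ say that for every permutation $\sigma$ of $[k]$ there is a chain $o=s_0,s_1,\dots,s_k=t$ with $P(s_{i-1},o,x_{\sigma(i)},s_i)$ for all $i$. This is a finite conjunction of definable conditions, and it is symmetric in the $x_i$.

The three instances of $P$ show that $\Phi(a,a;a,\dots,a)$ and $\Phi(a,a';a',a,\dots,a)$ hold. For the second, the chain stays at $a$ until it meets the entry $a'$, and stays at $a'$ from then on. Lemma~\ref{lem:principle} now gives $\Phi(a,a';a,\dots,a)$. So there is a chain $a=s_0,\dots,s_k=a'$ with $P(s_{i-1},a,a,s_i)$ for all $i$.

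It remains to show that $P(s,a,a,t)$ and $R(t,b,c)$ imply $R(s,b,c)$. Descending the chain from $R(a',b,c)$ then gives $R(a,b,c)$. Choose witnesses with
\[R(s,y,z),\quad R(a,y',z),\quad R(a,y',z'),\quad R(t,y,z').\]
Apply (Rect) to the first three, separating the last block from the other two. This gives $R(s,y,z')$. Now apply (Rect) to $R(s,y,z')$, $R(t,y,z')$ and $R(t,b,c)$, separating the first block from the other two. This gives $R(s,b,c)$.
\end{proof}

Since $\Rel(\A)$ has at most two scalars, Theorems~\ref{thm:exchange} and~\ref{thm:laws} prove that (3) implies (4) in Theorem~\ref{thm:main}, for every structure.

\section{From arithmeticity to convergence}\label{sec:sufficiency}

Throughout this section $\A$ is arithmetical and of finite type. The idea behind the construction is the following.

\begin{quote}
\it An edge stands for an element, and its nodes record all the definable functions of that element.
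\end{quote}

\subsection{Sorts and generators}

A \emph{subquotient} is a set $U/\theta$, where $\theta\subseteq A^2$ is definable and is an equivalence relation on a nonempty set $U$. A relation between subquotients is \emph{definable} if its preimage in a power of $A$ is definable. A map is definable if its graph is. Definable relations between subquotients are closed under conjunction and existential quantification, and they inherit (Rect) and (Maj).

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(a)] A definable relation of positive arity contains every tuple whose restriction to any one or two coordinates extends to a member of the relation.
\item[(b)] Let $\varphi$ and $\psi$ be definable maps on a definable set $S$. Then
\[\theta=\{(t,t')\mid \exists s\in S.\ \varphi(s)=\varphi(t)\wedge\psi(s)=\psi(t')\}\]
is a definable equivalence relation containing $\ker\varphi$ and $\ker\psi$.
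\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on the arity, which we may take to be at least three. Apply the induction hypothesis to the projections that omit one coordinate. For each of the first three coordinates, this gives a member that agrees with our tuple elsewhere. Now apply (Maj), with the first coordinate, the second coordinate and the rest as blocks.

(b) Put $P=\{(\varphi(s),\psi(s))\mid s\in S\}$, so that $(t,t')\in\theta$ means $P(\varphi(t),\psi(t'))$. Clearly $\theta$ contains both kernels. Symmetry and transitivity each follow by one application of (Rect) to $P$, using that $P(\varphi(t),\psi(t))$ holds for all $t$.
\end{proof}

There are finitely many subquotients, and finitely many definable maps between any two. Among the subquotients with at least two elements, choose one from each class under definable bijection, with $A$ among those chosen. Call the resulting set $\Sorts$.

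For $S\in\Sorts$, let $\rk(S)$ be the number of definable binary relations on $S$. A proper definable subset or quotient of $S$ with at least two elements is in definable bijection with some $S'\in\Sorts$, and then $\rk(S')<\rk(S)$. Indeed, the relations on $S'$ embed into those on $S$, missing $S\times S$ in the case of a subset and the diagonal in the case of a quotient.

\begin{definition}
The signature $\Sigma_\A$ has sorts $\Sorts$, with $A$ visible, and the following generators.
\begin{enumerate}
\item For each $S\in\Sorts$, a \emph{main} generator with \emph{carrier} $S$. Its ports are the non-constant definable maps $\varphi\colon S\to B$ with $B\in\Sorts$, and such a port has sort $B$. Its symmetries are the definable permutations of $S$, acting by precomposition. It denotes $\{(\varphi(s))_\varphi\mid s\in S\}$.
\item For each definable singleton $\{c\}\subseteq B$ with $B\in\Sorts$, a unary \emph{constant} generator denoting $\{c\}$. Its carrier is $\{c\}$, and its port is the inclusion.
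\item If false is definable, a generator $\bot$ with no ports, denoting false.
\end{enumerate}
\end{definition}

A \emph{solution} of a diagram gives each node a value in its sort, so that all edges are satisfied. Let $\sem d$ be the set of restrictions of solutions to the legs. This is a definable relation, for a diagram of any type, and $\sem{-}$ is compatible with gluing.

We fix a representative attachment map for each edge $e\ne\bot$, and write $S_e$ for its carrier. A solution then determines an element $s_e\in S_e$ such that each node $\nu_e(\varphi)$ has value $\varphi(s_e)$.

\begin{lemma}\label{lem:full}
Every definable relation on $A$ is denoted by a diagram.
\end{lemma}

\begin{proof}
Empty relations are denoted using $\bot$, and true by the empty diagram. By Lemma~\ref{lem:classical}(a), it is enough to treat nonempty unary and binary relations.

A subset $U\subseteq A$ is denoted by a constant edge, or by a main edge whose carrier is in definable bijection with $U$, with a leg at the port given by the inclusion.

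Let $P$ be binary, with projections $U$ and $V$. Apply Lemma~\ref{lem:classical}(b) to the two projection maps of $P$. It gives
\[P=\{(x,y)\in U\times V\mid\alpha(x)=\beta(y)\},\]
where $\alpha$ and $\beta$ are definable surjections onto a quotient $W$ of $U$. If $W$ is a singleton, then $P=U\times V$. Otherwise take $W\in\Sorts$, and join the main edges for $U$ and $V$ at the ports $\alpha$ and $\beta$.
\end{proof}

Say that a port $\chi$ of $S$ is \emph{above} a port $\varphi$ if $\ker\varphi\subseteq\ker\chi$. The next lemma is a form of the Chinese remainder theorem.

\begin{lemma}\label{lem:crt}
Let $X$ be a set of ports of $S\in\Sorts$ that contains every port above any of its members. Let $(b_\varphi)_{\varphi\in X}$ be values. Suppose that for each $\varphi\in X$ there is $t_\varphi\in S$ with $\chi(t_\varphi)=b_\chi$ for all $\chi$ above $\varphi$. Then some $s\in S$ satisfies $\varphi(s)=b_\varphi$ for all $\varphi\in X$.
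\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:classical}(a) to $\{(\varphi(s))_{\varphi\in X}\mid s\in S\}$. It is enough to satisfy two ports $\varphi,\psi\in X$, possibly equal. With $\theta$ as in Lemma~\ref{lem:classical}(b), this means showing that $(t_\varphi,t_\psi)\in\theta$.

That is clear if $\theta=S\times S$. Otherwise $\theta$ is the kernel of a port $\chi$ above both $\varphi$ and $\psi$, and $\chi(t_\varphi)=b_\chi=\chi(t_\psi)$.
\end{proof}

\subsection{The rewriting system}

Let $h$ be the largest number of ports of a generator. Give weight $(2h+2)^{\rk(S)}$ to a main edge with carrier $S$. Give weight $1$ to all other edges and to all nodes. The \emph{weight} of a diagram is the sum of the weights of its items.

\begin{definition}\label{def:system}
The system $\RS_\A$ consists of all injective rules $\langle l,r\rangle$ such that
\begin{enumerate}
\item $l$ has at most two edges and at most $2h$ nodes, and its legs are at distinct nodes;
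\item $\sem l=\sem r$;
\item $r$ has smaller weight than $l$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:termination}
The system $\RS_\A$ is finite. Every step preserves $\sem{-}$ and decreases the weight.
\end{lemma}

\begin{proof}
The weights and the numbers of legs of both sides are bounded, so there are finitely many rules. Steps preserve $\sem{-}$ because it is compatible with gluing.

In a step $C[l]\Rightarrow C[r]$, the match is injective and the legs of $l$ are distinct. So the first list of $C$ has no repetitions. Hence $C[l]$ consists of the items of $l$ and the items of $C$ outside that list, and the same is true of $C[r]$ with $r$ in place of $l$. The step therefore decreases the weight.
\end{proof}

\begin{example}
Let $\A$ have a single equivalence relation $\theta$, different from equality and with at least two classes. The sorts are $A$ and $A/\theta$. A main edge with carrier $A$ joins an element to its class.

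If two such edges meet at an element, the rules merge their classes and delete one edge. They also remove an edge that has an internal node of degree one. A normal form consists of isolated legs and of stars. Each star joins two or more elements to their class, or at least one element to an exposed class.
\end{example}

\subsection{Irreducible diagrams}

For a set $F$ of one or two edges other than $\bot$, let $Q_F\subseteq\prod_{e\in F}S_e$ consist of the choices that give a single value to each node of $F$. A node is \emph{shared} if it lies on two different edges.

\begin{lemma}\label{lem:shape}
Let $d$ be irreducible and without $\bot$, and let $F$ be a set of one or two of its edges.
\begin{enumerate}
\item[(a)] $Q_F$ projects onto $S_e$ for each $e\in F$.
\item[(b)] Two distinct nodes of $F$ of the same sort have different values at some element of $Q_F$.
\item[(c)] No edge has all its nodes on one other edge.
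\item[(d)] Attachment maps are injective, and the node of a constant edge is not shared.
\item[(e)] If a main edge $e$ shares $\nu_e(\varphi)$ with $e'$, then it shares $\nu_e(\chi)$ with $e'$ for every $\chi$ above $\varphi$. No node at an injective port is shared.
\item[(f)] Every internal node lies on a main edge.
\item[(g)] Every main edge has an exposed node at an injective port.
\item[(h)] A main edge with an exposed node at a bijective port has another node that is exposed or shared.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a)--(c) we use rules whose left-hand side consists of the edges in question, with all their nodes exposed.

(a) Suppose that the projection is a proper subset $U$ of $S_e$. If $U$ is empty, then false is definable and $F$ can be replaced by $\bot$, keeping its nodes. This decreases the weight, since $F$ is not a single constant edge.

Otherwise $e$ is a main edge. If $U=\{s\}$, replace $e$ by a constant edge for $\varphi(s)$ at each node $\nu_e(\varphi)$.

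If $U$ has at least two elements, choose a definable injection $\iota\colon S'\to S_e$ with $S'\in\Sorts$ and image $U$. Replace $e$ by a main edge $e'$ with carrier $S'$, on fresh nodes. For each port $\varphi$ of $e$, identify $\nu_e(\varphi)$ with $\nu_{e'}(\varphi\iota)$ if $\varphi\iota$ is non-constant. If $\varphi\iota$ is constant, attach the corresponding constant edge to $\nu_e(\varphi)$.

Both replacements express that $s_e\in U$, so they preserve the relation. They add at most one edge of smaller rank, $h$ constant edges and $h$ nodes. So they decrease the weight, contradicting irreducibility.

(b) Otherwise the two nodes can be merged.

(c) If all nodes of $e$ lie on $e'$, then by (a) every solution of $e'$ satisfies $e$. So $e$ can be deleted.

(d) By (a) with $F=\{e\}$, two ports attached to the same node agree on $S_e$, and so are equal. A constant edge cannot meet a main edge, by (a) and because the ports of the latter are non-constant. It cannot meet another constant edge, by (c).

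(e) By (d), $e'$ is a main edge. For $(s,s')\in Q_{\{e,e'\}}$, the element $s'$ determines $\varphi(s)$, and hence $\chi(s)$. By (a), this defines a total, non-constant, definable map $\chi'$ on $S_{e'}$. So $\chi'$ is a port of $e'$, and (b) gives $\nu_e(\chi)=\nu_{e'}(\chi')$. Every port is above an injective one, so the last claim follows from (c).

(f) An isolated internal node can be deleted, because sorts are nonempty. A constant edge on an internal node can be deleted together with that node, by (d).

(g) Suppose that all nodes at injective ports of $e$ are internal. By (d) and (e) they have degree one. So there is an injective match of the diagram $l$ that consists of $e$, with exactly the nodes at non-injective ports exposed.

For each non-injective port $\varphi$, choose a definable surjection $q_\varphi\colon S_e\to S_\varphi$ with $S_\varphi\in\Sorts$ and $\ker q_\varphi=\ker\varphi$. The ports of $S_e$ above $\varphi$ are exactly the maps $\psi q_\varphi$, for $\psi$ a port of $S_\varphi$. Let $r$ consist of the exposed nodes of $l$ and, for each such $\varphi$, a main edge with carrier $S_\varphi$ whose port $\psi$ is attached to $\nu_e(\psi q_\varphi)$.

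Clearly $\sem l\subseteq\sem r$. For the converse, apply Lemma~\ref{lem:crt} to the set of non-injective ports. Given a solution of $r$, take $t_\varphi$ to be any preimage under $q_\varphi$ of the element that it determines in $S_\varphi$.

Finally, $r$ has at most $h$ edges, all of smaller rank than $e$. So $\langle l,r\rangle$ is a rule, a contradiction.

(h) Otherwise all the other nodes of the edge are internal and have degree one. The edge places no constraint on its exposed node, so it can be deleted together with its other nodes.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $d$ be irreducible and without $\bot$. Every assignment to the nodes of a set $E$ of edges that satisfies those edges extends to a solution of $d$.
\end{lemma}

\begin{proof}
Isolated nodes can take any value, so it suffices to extend the assignment to one more edge $e$. If $e$ is constant, this follows from Lemma~\ref{lem:shape}(d).

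Otherwise, let $X$ be the set of ports of $e$ whose nodes lie on edges of $E$, and let $b_\varphi$ be the values already given to those nodes. By Lemma~\ref{lem:shape}(e), $X$ contains every port above any of its members.

Given $\varphi\in X$, choose $e'\in E$ that shares $\nu_e(\varphi)$. By Lemma~\ref{lem:shape}(a), there is $t_\varphi$ with $(t_\varphi,s_{e'})\in Q_{\{e,e'\}}$. Every port $\chi$ above $\varphi$ has its node on $e'$, so $\chi(t_\varphi)=b_\chi$. Lemma~\ref{lem:crt} now gives a suitable element of $S_e$.
\end{proof}

\begin{proposition}\label{prop:unique}
Two irreducible diagrams of the same type that denote the same relation are equal.
\end{proposition}

\begin{proof}
We reconstruct an irreducible diagram $d$ from its type and the relation $R=\sem d$. Letters refer to the parts of Lemma~\ref{lem:shape}.

By Lemma~\ref{lem:extension}, $R$ is empty exactly when $d$ contains $\bot$. In that case the rules delete any other edge, delete isolated internal nodes, and merge any two nodes of the same sort. So $d$ consists of $\bot$ and one node for each sort in its type.

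Suppose now that $R$ is nonempty.

\smallskip\noindent\emph{Nodes are maps on $R$.}
By (f) and (g), a solution is determined by its values on the legs. So each node gives a definable map from $R$ to its sort.

Distinct nodes give distinct maps. If both lie on edges, this follows from (b) and Lemma~\ref{lem:extension}. If one is isolated, its value can be changed independently of the other. We therefore identify nodes with these maps. The $i$-th leg is the $i$-th projection $\pi_i$.

\smallskip\noindent\emph{Constant edges.}
Isolated nodes and nodes on main edges are non-constant maps, the latter by Lemma~\ref{lem:extension}. So there is one constant edge for each distinct constant projection, and there are no others.

\smallskip\noindent\emph{Isolated nodes.}
Call a projection $v$ \emph{free} if, in any tuple of $R$, the common value of the coordinates $j$ with $\pi_j=v$ can be changed to any element of its sort without leaving $R$. Isolated nodes are free, and constant nodes are not. We show that no exposed node on a main edge is free.

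Suppose that $v$ is free and lies on a main edge $e$. If $u\ne v$ is another exposed node, then the pair $(u,v)$ takes every value in the product of the two images. So no non-constant map on $R$ factors through both $u$ and $v$.

By (g), $e$ has an exposed node at an injective port. The map $v$ factors through that node, so the node is $v$ itself. Since $v$ is free, this port is bijective.

By (h), $e$ has another node $w$ that is exposed or shared. It is non-constant and factors through $v$. If $w$ is exposed, take $u=w$. Otherwise $w$ lies on a second main edge, and we take $u$ to be an exposed node at an injective port of that edge. Then $u\ne v$, since $v$ is not shared by (e). In both cases $w$ factors through $u$ and $v$, a contradiction.

So the isolated nodes are exactly the free projections.

\smallskip\noindent\emph{Main edges.}
For a main edge $e$, the map $q_e\colon R\to S_e$ that sends a solution to $s_e$ is definable and surjective. Its nodes are the maps $\varphi q_e$. These are exactly the non-constant definable maps from $R$ to a member of $\Sorts$ whose kernel contains $\ker q_e$. By (c), the kernels $\ker q_e$ of distinct edges are therefore incomparable.

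By (g), each $\ker q_e$ is the kernel of a projection that is neither constant nor free. Conversely, every such projection lies on a main edge $e$, and so its kernel contains $\ker q_e$. Hence the main edges correspond bijectively to the minimal kernels of the projections that are neither constant nor free.

Such a kernel determines the carrier $S_e\in\Sorts$. It also determines $q_e$ up to a definable permutation of $S_e$, and hence the attachment map $\varphi\mapsto\varphi q_e$ up to a symmetry of the generator.

Every node is isolated or lies on one of the edges just described. So $R$ determines $d$.
\end{proof}

\subsection{Characterisation theorem}

\begin{theorem}\label{thm:positive}
If $\A$ is arithmetical and of finite type, then $\Sigma_\A$ and $\RS_\A$ form a finite convergent presentation of $\Rel(\A)$. Every derivation from a diagram $d$ has length at most the weight of $d$.
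\end{theorem}

\begin{proof}
Lemma~\ref{lem:termination} gives finiteness, termination and the bound. It also shows that all normal forms of a diagram denote the same relation. They are equal by Proposition~\ref{prop:unique}, so the system is confluent on diagrams of every type.

For the same reasons, two diagrams have the same normal form exactly when they denote the same relation. Diagrams with visible legs denote relations of $\Rel(\A)$, and Lemma~\ref{lem:full} shows that all of these occur.
\end{proof}

The weight is linear in the number of items, so (4) implies (2) in Theorem~\ref{thm:main}. The implications from (2) to (1) and from (1) to (3) are immediate, and Section~\ref{sec:necessity} proved that (3) implies (4). It remains to treat condition (5).

\section{Example: Finite Structures}\label{sec:finite}

A \emph{polymorphism} of $\A$ is an operation on $A$ that preserves the basic relations when applied coordinatewise. It then preserves all definable relations. A ternary operation satisfying the identities in Theorem~\ref{thm:main}(5) is a \emph{Pixley operation}. The following is essentially Pixley's theorem~\cite{Pixley63}, and we include the short proof.

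\begin{proposition}\label{prop:pixley}
A finite structure is arithmetical if and only if it has a Pixley polymorphism.
\end{proposition}

\begin{proof}
Let $p$ be a Pixley polymorphism. Applying it to the three tuples in the hypothesis of (Rect) gives the conclusion. The polymorphism $p(x,p(x,y,z),z)$ returns the repeated argument whenever two arguments are equal. Applying it to the three tuples in the hypothesis of (Maj) gives the conclusion.

Conversely, suppose that $\A$ is arithmetical. The ternary polymorphisms, viewed as tuples indexed by $A^3$, form a definable relation. So the triples
\[\bigl((f(x,y,y))_{x,y},\ (f(x,y,x))_{x,y},\ (f(y,y,x))_{x,y}\bigr),\]
for $f$ a ternary polymorphism, form a definable relation $R$.

Put $X=(x)_{x,y}$ and $Y=(y)_{x,y}$. The three projection operations show that $R$ contains $(X,X,Y)$, $(Y,Y,Y)$ and $(Y,X,X)$. Apply (Rect) to the projection of $R$ on its first and third blocks. It follows that $R$ contains $(X,Z,X)$ for some $Z$. By (Maj), $R$ contains $(X,X,X)$, and the corresponding $f$ is a Pixley operation.
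\end{proof}

This completes the proof of Theorem~\ref{thm:main}. A finite set has only finitely many ternary operations, so we obtain a decision procedure.

\begin{corollary}
Given a finite set and finitely many relations on it, one can decide whether the theory they generate has a finite convergent presentation.
\end{corollary}

\begin{corollary}\label{cor:boolean}
For a structure on $\{0,1\}$, the theory $\Rel(\A)$ has a finite convergent presentation if and only if every nonempty basic relation is a conjunction of conditions $x=0$, $x=1$, $x=y$ and $x\ne y$.
\end{corollary}

\begin{proof}
If $\A$ is arithmetical, each relation is determined by its unary and binary projections, by Lemma~\ref{lem:classical}(a). By (Rect), no binary projection has exactly three members. All other nonempty binary relations on $\{0,1\}$ have the stated form.

Conversely, these conditions are preserved by the \emph{discriminator}, which sends $(x,y,z)$ to $z$ if $x=y$ and to $x$ otherwise. It is a Pixley operation.
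\end{proof}

\begin{examples}
The following theories have finite convergent presentations.
\begin{itemize}
\item Any family of subsets and partial bijections on a finite set, since the discriminator preserves them.
\item Any distributive lattice of pairwise commuting equivalence relations on a finite set, since such a lattice is preserved by a Pixley operation~\cite{Pixley72}. The congruences modulo the divisors of $m$ on $\mathbb Z_m$ are an instance.
\item The subalgebras of finite powers of any nontrivial finite algebra with a Pixley term, such as a finite Heyting algebra.
\end{itemize}
The following have no bounded system of normal forms, whether or not their domain is finite.
\begin{itemize}
\item Any theory that defines a partial order other than equality. If $u<v$, then $v\le v$, $u\le v$ and $u\le u$ violate (Rect). This covers Horn formulas and polyhedral relations.
\item Any theory that defines addition in a nontrivial abelian group, or in $\mathbb N$. For $g\ne0$, the triples $(0,g,g)$, $(g,0,g)$ and $(g,g,2g)$ lie in the graph of addition but $(g,g,g)$ does not, which violates (Maj). This covers linear and affine relations over any field.
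\end{itemize}
\end{examples}

\begin{remark}
The interacting bialgebras of~\cite[Section~7]{I} present linear relations over $\mathbb Z_2$, so they fall on the negative side. This is consistent with the strategy given there. Its rules $K_{m,n}$ remove internal nodes of arbitrarily large degree, and its reduced forms are not unique.
\end{remark}

\section{Example: Qubit Calculi}\label{sec:qubits}

Theorem~\ref{thm:exchange} is not confined to relations. A \emph{tensor theory} on a finite set $A$, with $|A|\ge2$, is a hypergraph category of complex tensors $A^m\to\mathbb C$, taken up to a nonzero scalar factor. Its Frobenius structure copies the standard basis. It has at most two scalars. The \emph{support} of a tensor is the set where it is nonzero.

\begin{proposition}\label{prop:tensor}
Suppose that a tensor theory has a bounded system of normal forms. Then the supports of its tensors form an arithmetical structure. Moreover, for every tensor $f$ and every division of its legs into two blocks,
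\[f(a,b)\,f(a',b')=f(a,b')\,f(a',b)\]
whenever $f(a,b)$, $f(a',b)$ and $f(a',b')$ are nonzero.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:exchange}, the theory has the exchange property at some $k$.

Supports are closed under conjunction, by pointwise multiplication. They are also closed under projection. Indeed, by simultaneous approximation of the arguments, some pointwise power of $f$ has all its nonzero entries in the open right half-plane, and summing over an index then causes no cancellation. So every relation definable from supports is a support.

If such a relation is in block form and invariant under $\Alt([n])$, multiply all the translates of a tensor that it supports. The product is an invariant tensor with the same support. So the structure of supports inherits the exchange property, and it is arithmetical by Theorem~\ref{thm:laws}.

For the second claim, consider the invariant tensor $J=\prod_B\prod_{i\in B}f(x_i,y_B)$. Choose sets $B_0\not\ni1$ and $B_1\ni1$. Exchanging them multiplies $J$ by a scalar. That scalar is $1$, because $J$ is nonzero at the tuple with all $x_i=a'$ and all $y_B=b$, which the exchange fixes.

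Now evaluate at $x_1=a$ and $y_{B_0}=b'$, with all other $x_i=a'$ and all other $y_B=b$. Cancelling the nonzero factors that belong to the other sets leaves
\[
f(a',b')^k\,f(a,b)\,f(a',b)^{k-1}=f(a',b)^k\,f(a,b')\,f(a',b')^{k-1},
\]
which gives the claim.
\end{proof}

A tensor on $\{0,1\}$ has \emph{product type} if it is zero or a pointwise product of unary functions, equalities and disequalities. This is one of the tractable classes of Cai, Lu and Xia~\cite{CLX}.

\begin{theorem}\label{thm:qubits}
Let $\catC$ be a tensor theory on $\{0,1\}$. If $\catC$ has a bounded system of normal forms, then all its tensors have product type. Conversely, suppose that all its tensors have product type, and that it contains both basis states and finitely many unary tensors. Then $\catC$ has a finite convergent presentation.
\end{theorem}

\begin{proof}
For the first claim, let $f$ be a nonzero tensor. By Proposition~\ref{prop:tensor} and the proof of Corollary~\ref{cor:boolean}, its support is defined by constants, equalities and disequalities. So its non-constant legs fall into classes, each governed by one independent bit, and $f$ is a nowhere-zero function of these bits. The identity of Proposition~\ref{prop:tensor}, applied to each class against the remaining legs, shows that this function is a product of unary functions.

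For the converse, the numbers $\zeta\ne0$ for which $u_\zeta(x)=\zeta^x$ lies in $\catC$ form a finite group $W$. Put $n_\zeta(x,y)=[x\ne y]\,\zeta^x$. If some $n_\zeta$ with $\zeta\ne0$ lies in $\catC$, then summing over $y$ shows that $\zeta\in W$, and all $n_\xi$ with $\xi\in W$ lie in $\catC$.

Each class of a nonzero tensor can be isolated by applying basis states to the other legs. So $\catC$ is generated by
\begin{itemize}
\item the zero scalar $\bot$ and the two basis states;
\item the $u_\zeta$ with $\zeta\in W\setminus\{1\}$;
\item if they lie in $\catC$, the $n_\zeta$ with $\zeta\in W$.
\end{itemize}
Up to a scalar, $n_\zeta(y,x)=n_{\zeta^{-1}}(x,y)$. We keep one binary generator for each pair $\{\zeta,\zeta^{-1}\}$, and declare it symmetric when $\zeta=\pm1$.

Give weight $2$ to binary edges and weight $1$ to all other items. Take all the rules described in Definition~\ref{def:system}, with $h=2$. As in Lemma~\ref{lem:termination}, the system is finite, sound and terminating. It can perform the following reductions.
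\begin{itemize}
\item A binary edge with both ports on one node becomes $\bot$.
\item Two unary edges on one node become at most one edge.
\item A unary and a binary edge that meet become one binary edge or two basis states.
\item Two binary edges that meet become one, with their other ends merged.
\item Two nodes that carry the same basis state are merged.
\item An internal node of degree at most one is summed out.
\end{itemize}
So in an irreducible diagram without $\bot$, all nodes are exposed and have degree at most one, and each basis state occurs at most once. Its tensor is nonzero. The support determines the nodes, the basis states and the pairs joined by binary edges. The values on the support determine the remaining labels and their orientations.

An irreducible diagram with $\bot$ is determined by its type, as in Proposition~\ref{prop:unique}. Normal forms are therefore unique, and the system is a convergent presentation.
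\end{proof}

Neither the Hadamard gate nor the ternary parity tensor has product type. Any qubit calculus that contains one of them is on the negative side.

\section{Conclusions}

For relational theories of finite type, the existence of a finite convergent system of string diagram rules is an algebraic property of the theory. It holds exactly when the definable relations satisfy (Rect) and (Maj), and on finite domains it can be decided by looking for one ternary operation. On the positive side, rules with at most two edges on the left suffice, and they normalise in linearly many steps. On the negative side, no completion procedure can end in a finite convergent presentation, whatever generators and sorts it introduces.

The obstruction comes from two features of the hypergraph representation. Legs have no preferred order, so a unique normal form inherits every symmetry of the morphism that it denotes. A bounded rule also cannot detect that a node of high degree is internal. Methods that give up one of these features, such as ordered wires or rule schemes for nodes of arbitrary degree, are not covered by our negative results. Neither are extensions of a theory that add infinitely many scalars.

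Beyond finite type, we have proved only that arithmeticity is necessary. Which arithmetical structures of infinite type have finite convergent presentations remains open, as does the converse of Proposition~\ref{prop:tensor} outside the case of Theorem~\ref{thm:qubits}.

\end{document}
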